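# Hilbert C\*-bimodules over O₂ with prescribed representation theory, and Jones index

Claude

*Autonomous unpublished manuscript*

## Abstract

Let 𝒞 be a tensor C\*-category with conjugates, simple unit and countably many simple objects. A realization of 𝒞 by Hilbert bimodules over a C\*-algebra divides the irreducible representations of that algebra into orbits. We construct fully faithful, O₂-absorbing realizations over O₂ whose non-tempered orbits are, up to isomorphism, any prescribed countable family.

It follows that the standard invariant does not classify finite index inclusions of O₂, even O₂-absorbing ones. At every real index greater than 2+√5 there is a continuum of irreducible inclusions O₂ ⊂ O₂ with Temperley–Lieb standard invariant. At index n², n ≥ 3, their classification contains that of the connected n-regular bipartite graphs.

The continuum is detected by the minimal dimension of the bidual bimodule. We show that over nuclear C\*-algebras this number is always the norm of a graph, unless Popa's conjecture on the indices of hyperfinite subfactors is false.

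## Introduction

Kajiwara, Pinzari and Watatani proved in [KPW] that a Hilbert C\*-bimodule has a conjugate in the sense of Longo and Roberts [LR] exactly when it has finite Jones index. Their motivation was to find out which tensor C\*-categories are categories of bimodules.

For countable categories with simple unit, existence is now known. Realizations were given by Yuan [Y] and by Hartglass and Hernández Palomares [HH]. Kitamura [Ki] showed that one may always use the Cuntz algebra O₂.

The next question is whether the category determines its realization. Over the hyperfinite II₁ factor R, an amenable standard invariant does so, by Popa's theorem [P1]. Bisch and Nicoara [BiN] recently showed that the Temperley–Lieb invariant does not, at integer indices from 5 on and at real indices from 20 on. Their result for real indices uses the theorem of Wan and Wu [WW] that every index from 16 on occurs for an irreducible subfactor of R.

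For C\*-algebras, the case most favourable to uniqueness is that of O₂-absorbing realizations over O₂, where neither K-theory nor traces give any information. Uniqueness holds there for amenable groups [Sz]. For a non-amenable group, Bernoulli shifts are a source of further actions, but no such construction is available for a general category.

We show that uniqueness fails even in this setting, and we control the failure. Each bimodule of a realization acts by induction on the irreducible representations, so it defines a matrix of multiplicities on each orbit. We call an orbit *exceptional* if one of these matrices has larger norm than the corresponding fusion matrix of the category. Our main result, Theorem 3.3, says that the exceptional orbits of an O₂-absorbing realization can be prescribed.

For the Temperley–Lieb category of index δ², the result is concrete (Theorem 5.1). Take any countable family of connected bipartite graphs of norm greater than 2, each carrying a positive eigenfunction with eigenvalue δ. Then there is an irreducible inclusion O₂ ⊂ O₂, with Temperley–Lieb standard invariant, from which exactly this family can be recovered.

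The associated numerical invariant is the minimal dimension of the bimodule in the W\*-category of [KPW, §4.1]. We call it the *weak dimension*. In our examples it takes every value between √(2+√5) and δ.

Popa conjectured in [P2] that the index of an irreducible subfactor of R is always the squared norm of a graph. In Theorem 4.3 we show that one bimodule over nuclear algebras whose weak dimension is not a graph norm would refute this conjecture. We do not decide the conjecture, nor the question of which categories are realized over R.

Several ingredients are known.

- Toeplitz algebras of non-proper bimodules were used by Kumjian [Ku] to construct Kirchberg algebras. Their equivariant version is the method of [Ki], and Section 2 is a self-contained variant of that method.
- The half-braiding in Lemma 2.1 is the regular one of [NY1].
- The averaging in Lemma 3.2 is close in spirit to [NY2].
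- Biduals and inclusion graphs of representations are central to [P2].

What is new is the determination of all exceptional orbits, its consequences for classification, and Theorem 4.3. The key point is to choose the Toeplitz bimodule so that every infinite path keeps returning to the regular representation of the category.

## 1. Weak dimension and orbits of representations

A bimodule is a right Hilbert C\*-bimodule with nondegenerate left action. We write (X,X′) for the space of adjointable bimodule maps.

Let R ∈ (ι, X̄⊗X) and R̄ ∈ (ι, X⊗X̄) solve the conjugate equations. The minimal dimension dim X is the infimum of ‖R‖‖R̄‖ over all solutions. For k ∈ (X,X) put

$$\varphi(k)=\bar R^*(k\otimes 1)\bar R,\qquad \psi(k)=R^*(1\otimes k)R .$$

Every other solution has the form ((1⊗t\*⁻¹)R, (t⊗1)R̄) with t invertible. Hence

$$(\dim X)^2=\inf\{\|\varphi(k)\|\,\|\psi(k^{-1})\| : k\in(X,X)\text{ positive and invertible}\}. \tag{1.1}$$

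For k ≥ 0 we have the Pimsner–Popa inequalities

$$k\le \|R\|^2\,\varphi(k)\otimes 1,\qquad k\le\|\bar R\|^2\,1\otimes\psi(k). \tag{1.2}$$

These facts hold in any 2-C\*-category ([LR], [KPW, §4]). We also recall that the left action on a bimodule with a conjugate is by compact operators [KPW, Lemma 4.12].

A c₀(V)–c₀(V′) bimodule is a matrix of Hilbert spaces X_{vw} = p_v X p_w, where the p_v are the minimal projections. The tensor product is the matrix product.

**1.1 Lemma.** *If a c₀(V)–c₀(V′) bimodule X has a conjugate, then dim X is the norm of the matrix m = (dim X_{vw}).*

*Proof.* A solution (R,R̄) is a family of solutions (R_{vw},R̄_{vw}) for the Hilbert spaces X_{vw}. Thus ‖R_{vw}‖‖R̄_{vw}‖ ≥ m_{vw}, and

$$R^*R(w)=\sum_v\|R_{vw}\|^2,\qquad \bar R^*\bar R(v)=\sum_w\|\bar R_{vw}\|^2 .$$

The Cauchy–Schwarz inequality gives ‖m‖ ≤ ‖R‖‖R̄‖.

Conversely, let Γ be the adjacency matrix of the bipartite graph on V ⊔ V′ defined by m, and let c > ‖m‖. In each component fix a vertex o and put f = Σ_{n≥0} c⁻ⁿΓⁿδ_o. Then f > 0 and Γf ≤ cf. Multiply the two members of the standard solution for X_{vw} by (f(v)/f(w))^{1/2} and (f(w)/f(v))^{1/2}, respectively. The resulting solution satisfies R\*R ≤ c and R̄\*R̄ ≤ c. ∎

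Write Rep(A) for the category of nondegenerate representations of A. An A–B bimodule X defines the functor H ↦ X⊗_B H from Rep(B) to Rep(A). Bounded natural transformations of such functors are the same as bimodule maps of the bidual bimodules over A\*\* and B\*\* [R].

**1.2 Definition.** Let X have a conjugate. Its *weak dimension* wdim X is the minimal dimension of its bidual. Equivalently, it is the infimum of ‖R‖‖R̄‖ over the solutions of the conjugate equations by bounded natural transformations.

Clearly wdim X ≤ dim X, and weak dimension is preserved by Morita equivalences of the coefficient algebras.

From now on 𝒞 is a strict tensor C\*-category with conjugates, subobjects, direct sums and simple unit ι. We fix a set I ∋ ι of representatives of its simple objects, and assume I countable.

An *action* of 𝒞 on A is a unitary tensor functor x ↦ X_x into the A–A bimodules. It is *outer* if it is fully faithful. For H ∈ Rep(A) we abbreviate X_x⊗_A H to xH.

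The *regular action* is the action on c₀(I) given by (X_x)_{vw} = (v, x⊗w), with tensor structure given by composition. We put

$$r(x)=\big\|\big(\dim (v,x\otimes w)\big)_{v,w\in I}\big\| .$$

If K is irreducible, the second inequality of (1.2), applied to xK, bounds each positive element of the commutant of xK by the value of a fixed positive functional. That commutant is therefore finite dimensional. For irreducible H and K, let M_x(H,K) be the multiplicity of H in xK.

**1.3 Definition.** Two classes of irreducible representations lie in the same *orbit* if M_x(H,K) ≠ 0 for some x. Finite direct sums of members of an orbit form a module category over 𝒞. Two orbits are *isomorphic* if these module categories are unitarily equivalent.

An orbit O is *tempered* if ‖M_x|_O‖ ≤ r(x) for all x. Otherwise it is *exceptional*.

On an orbit, the functors H ↦ xH are matrices of Hilbert spaces. So Lemma 1.1 gives

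$$\|M_x|_O\|\le\|R\|\,\|\bar R\| \tag{1.3}$$

for every solution by natural transformations defined on a full invariant subcategory of Rep(A) containing O.

## 2. The Toeplitz algebra of an action

Let Y be an action of 𝒞 on c₀(W), with W countable and possibly empty. Put V = I ⊔ W and D = c₀(V). Let X be the direct sum of the regular action and Y.

Define a D–D bimodule ℋ by ℋ_{vw} = 0 if both v and w lie in W, and ℋ_{vw} = ℓ²(ℕ) otherwise. Put

$$\mathcal E=\bigoplus_{\gamma\in I}X_\gamma\otimes\mathcal H\otimes X_{\bar\gamma}.$$

The bimodules X_γ have no entries joining I to W. Hence

$$\mathcal E_{vw}=0\ \text{ if } v,w\in W,\qquad \dim\mathcal E_{vw}=\aleph_0\ \text{ otherwise}. \tag{2.1}$$

**2.1 Lemma.** *There are unitary bimodule maps σ_x : ℰ⊗X_x → X_x⊗ℰ, natural in x, with σ_ι = 1 and σ_{x⊗y} = (1⊗σ_y)(σ_x⊗1).*

*Proof.* Both X_x⊗ℰ and ℰ⊗X_x are direct sums, over η, γ ∈ I, of multiples of X_η⊗ℋ⊗X_{γ̄}. The multiplicity spaces are (η, x⊗γ) and (γ̄, η̄⊗x), respectively.

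Using standard solutions of the conjugate equations, define for t ∈ (η, x⊗γ)

$$t^\sharp=(1_{\bar\eta\otimes x}\otimes\bar R_\gamma^*)(1_{\bar\eta}\otimes t\otimes 1_{\bar\gamma})(R_\eta\otimes 1_{\bar\gamma})\in(\bar\gamma,\bar\eta\otimes x).$$

This is a linear bijection. Taking traces gives d(γ)‖t^♯‖² = d(η)‖t‖², where d is the dimension in 𝒞. So t ↦ (d(γ)/d(η))^{1/2} t^♯ is unitary.

The inverses of these unitaries define σ_x, which is natural in x and trivial for x = ι. For u ∈ (γ, y⊗β), the conjugate equations for γ give

$$\big((1_x\otimes u)t\big)^\sharp=(t^\sharp\otimes 1_y)u^\sharp .$$

The scalar factors also multiply, and the formula for σ_{x⊗y} follows. ∎

Let T be the Toeplitz algebra of ℰ. It is the universal C\*-algebra generated by D and elements S_ξ, linear in ξ ∈ ℰ, subject to

$$S_{a\xi b}=aS_\xi b,\qquad S_\xi^*S_\eta=(\xi|\eta).$$

It is the closed span of the elements S_μ S_ν\*, with μ and ν in tensor powers of ℰ.

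The algebra T is separable, and it is nuclear because D is [Ka, Theorem 7.2]. By (2.1), it is the Toeplitz algebra of a strongly connected graph in which every vertex emits and receives infinitely many edges. Such an algebra is simple [FR, §4].

**2.2 Proposition.** *The right Hilbert T-modules X̃_x = X_x⊗_D T carry left actions of T that make x ↦ X̃_x an action of 𝒞 on T.*

*Proof.* For ξ ∈ ℰ define L_ξ : X_x → X_x⊗ℰ by L_ξζ = σ_x(ξ⊗ζ). This map is compact, since D acts on X_x by compact operators.

The map m : ℰ⊗_D T → T, m(η⊗a) = S_η a, preserves inner products. Put

$$\tilde S_\xi=(1\otimes m)(L_\xi\otimes 1).$$

Approximating L_ξ by finite rank operators shows that S̃_ξ is a norm limit of finite rank operators on X̃_x. In particular it is adjointable. The operators S̃_ξ and the left action of D satisfy the relations of T, so they define a left action of T.

By naturality of σ, the map X̃_t = X_t⊗1 is a T-bimodule map for every arrow t of 𝒞. By multiplicativity of σ, so is the canonical unitary

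$$\tilde X_x\otimes_T\tilde X_y=X_x\otimes_D X_y\otimes_D T\longrightarrow\tilde X_{x\otimes y}.$$

Finally X̃_ι = T, and coherence is inherited from X. ∎

**2.3 Proposition.** *The action X̃ is outer.*

*Proof.* Put p = p_ι. The module pX_x = ⊕_{w∈I}(ι, x⊗w) is finite dimensional. By Frobenius reciprocity, t ↦ X_t p is a bijection from (x,y) onto the space of right D-module maps pX_x → pX_y. This proves faithfulness.

Let θ ∈ (X̃_x, X̃_y). The operator θp is compact. It is therefore a norm limit of sums of rank one operators θ_{a,b} with

$$a=\zeta\otimes S_\mu,\quad b=\zeta'\otimes S_\nu,\qquad \zeta\in pX_y,\ \ \zeta'\in pX_x,\ \ \mu\in\mathcal E^{\otimes m},\ \ \nu\in\mathcal E^{\otimes n}.$$

Choose an orthonormal sequence ξ_j in ℰ_{ιι}, and let s_j denote the left action of S_{ξ_j}. Since θ is a bimodule map,

$$\theta p=s_j^*(\theta p)s_j .$$

We have L_{ξ_j}\*σ_x(ξ⊗ζ) = (ξ_j|ξ)ζ → 0, so L_{ξ_j}\* → 0 pointwise in norm. Consequently s_j\*a → 0 if m > 0, and s_j\*b → 0 if n > 0. In either case s_j\*θ_{a,b}s_j → 0.

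The terms with m = n = 0 have the form θ₀⊗1, with θ₀ : pX_x → pX_y a right D-module map. This form is preserved, because

$$s_j^*(\theta_0\otimes1)s_j=L_{\xi_j}^*(\theta_0\otimes 1_{\mathcal E})L_{\xi_j}\otimes 1 .$$

Thus θp lies in the closure of a finite dimensional space of such maps. It follows that θp = X̃_t p for some t ∈ (x,y).

Now θ − X̃_t vanishes on TpX̃_x, which is total since T is simple. Hence θ = X̃_t. ∎

## 3. Prescribing the exceptional orbits

A representation of T is the same as a representation H of D together with a D-linear isometry

$$w_H:\mathcal E\otimes_D H\to H,\qquad w_H(\xi\otimes h)=S_\xi h .$$

Under the identification xH = X̃_x⊗_T H = X_x⊗_D H, we have

$$w_{xH}=(1\otimes w_H)(\sigma_x\otimes 1). \tag{3.1}$$

Call H *singular* if w_H is unitary. Call H *induced* if it is of the form F⊗_D L, where F = ⊕_{n≥0} ℰ^{⊗n} is the Fock module and L ∈ Rep(D).

**3.1 Lemma.** *Every representation of T is uniquely the direct sum of an induced and a singular representation. This decomposition is respected by intertwiners and by the functors H ↦ xH. The functor H ↦ ker w_H\* is an equivalence of module categories from the induced representations onto Rep(D).*

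*Proof.* This is the Wold decomposition [MS]. Let H_n be the closed span of the vectors S_μ h with μ ∈ ℰ^{⊗n}, and put L = ker w_H\*. The spaces H_n decrease, and H_n ⊖ H_{n+1} = ℰ^{⊗n}⊗_D L. Their intersection reduces T and is singular, and its complement is F⊗_D L.

An intertwiner respects each of these spaces. On the induced part it is determined by its restriction to L, which may be any D-linear map.

By (3.1), we have (xH)_n = X_x⊗_D H_n and ker w_{xH}\* = X_x⊗_D L. The remaining assertions follow. ∎

The next lemma shows that the singular representations do not see Y. It uses the vanishing in (2.1).

**3.2 Lemma.** *Let x be an object of 𝒞 and let c > r(x). On the category of singular representations of T, the conjugate equations for the functor H ↦ xH have a solution by natural transformations, both of norm at most √c.*

*Proof.* Fix a solution (R,R̄) for x in 𝒞. It induces T-intertwiners H → x̄xH and H → xx̄H, which we denote by the same letters.

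Let 𝒦_x be the algebra of bounded families k = (k_H), indexed by the singular representations and natural with respect to T-intertwiners, where k_H is an operator on xH. We require k_H to commute with D, but not with T. As usual, such a family is determined by its value at a universal singular representation. The unit ball of 𝒦_x is compact for pointwise weak convergence.

Define positive maps φ, ψ : 𝒦_x → 𝒦_ι by

$$\varphi(k)_H=\bar R^*k_{\bar xH}\bar R,\qquad \psi(k)_H=R^*(1_{X_{\bar x}}\otimes k_H)R .$$

Define a unital \*-endomorphism Λ of 𝒦_x, and in the same way of 𝒦_ι, by

$$\Lambda(k)_H=w_{xH}(1_{\mathcal E}\otimes k_H)w_{xH}^* .$$

All these maps are weakly continuous on bounded sets.

We claim that

$$\varphi\Lambda=\Lambda\varphi,\qquad \psi\Lambda=\Lambda\psi. \tag{3.2}$$

Since R̄ is a T-intertwiner, w_{xx̄H}\* R̄ = (1_ℰ⊗R̄)w_H\*. This gives the first identity. By (3.1),

$$1_{X_{\bar x}}\otimes\Lambda(k)_H=w_{\bar xxH}\,(1_{\mathcal E}\otimes 1_{X_{\bar x}}\otimes k_H)\,w_{\bar xxH}^* .$$

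The second identity follows because R is a T-intertwiner.

Let e be the characteristic function of I, acting in every representation. It is central in 𝒦_x and in 𝒦_ι. Since X has no entries joining I to W, both φ and ψ commute with multiplication by e. By (2.1) we have (1−e)ℰ = (1−e)ℰe. As the maps w_H are unitary, this gives

$$(1-e)\Lambda(e)=1-e. \tag{3.3}$$

Apply Lemma 1.1 and (1.1) to the regular action. We obtain a positive invertible bimodule endomorphism h of eX_x, with inverse h′, such that φ(h) ≤ ce and ψ(h′) ≤ ce. Extend h and h′ by zero, and regard them as elements of 𝒦_x. Put

$$k_0=h+(1-e)\Lambda(h),\qquad k_0'=h'+(1-e)\Lambda(h').$$

By (3.2) and (3.3),

$$k_0k_0'=1,\qquad \varphi(k_0)\le c,\qquad \psi(k_0')\le c .$$

Let (k,k′) be a weak cluster point of the Cesàro means of the pairs (Λⁿ(k₀), Λⁿ(k₀′)). Then Λ(k) = k, the element k is bounded below by ‖k₀′‖⁻¹, and

$$\begin{pmatrix}k&1\\1&k'\end{pmatrix}\ge0,\qquad\varphi(k)\le c,\qquad\psi(k')\le c .$$

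The matrix inequality says that k⁻¹ ≤ k′. Hence ψ(k⁻¹) ≤ c.

The identity Λ(k) = k says that k_H commutes with every S_ξ. Since k_H is selfadjoint and commutes with D, it is a T-intertwiner. Therefore (1⊗k^{−1/2})R and (k^{1/2}⊗1)R̄ form the required solution. ∎

**3.3 Theorem.** *Let Y be an action of 𝒞 on c₀(W), with W countable, and let M_x^Y be its multiplicity matrices. There is an outer action Z of 𝒞 on O₂ with the following properties.*

1. *The action Z⊗O₂ on O₂⊗O₂ is conjugate to Z.*
2. *Every exceptional orbit of Z is isomorphic to an exceptional orbit of Y, and conversely.*
3. *For every x, we have wdim Z_x = max{r(x), ‖M_x^Y‖}.*

*Proof.* The projection p = p_ι is full in T. So x ↦ pX̃_x p is an outer action on A = pTp, Morita equivalent to X̃.

The algebra A is unital, separable, simple and nuclear. By the theorem of Kirchberg and Phillips [KP], A⊗O₂ ≅ O₂. Put

$$Z_x=p\tilde X_xp\otimes O_2 .$$

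Since O₂⊗O₂ ≅ O₂, property (1) holds.

The modules pX̃_x p are finitely generated and projective. Thus an adjointable map Z_x → Z_y lies in the spatial tensor product ℒ(pX̃_x p, pX̃_y p)⊗O₂. If it commutes with 1⊗O₂, its slices in O₂ are central, hence scalar, and it has the form θ⊗1. It follows that Z is outer.

By Morita equivalence, we may prove (2) and (3) for the action X̃⊗O₂ on T⊗O₂. A representation of T⊗O₂ is a representation of T on which O₂ acts by intertwiners. By Lemma 3.1, Rep(T⊗O₂) is therefore the direct sum of two invariant subcategories.

The induced part is equivalent to Rep(D⊗O₂). Its irreducible objects are the ℂ_v⊗K, with v ∈ V and K an irreducible representation of O₂. For fixed K they form a copy of the orbits of X. These are the regular orbit, which is tempered, and the orbits of Y. By Lemma 1.1 and (1.3), the minimal dimension of x on this part is max{r(x), ‖M_x^Y‖}.

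On the singular part, the solutions in Lemma 3.2 commute with O₂ by naturality. So the minimal dimension of x there is at most r(x). By (1.3), every orbit in this part is tempered. This proves (2) and (3). ∎

## 4. Nuclear C\*-algebras and the index problem for the hyperfinite factor

Let 𝔼 be the closure of the set of norms of finite matrices with nonnegative integer entries. It is the set of norms of bipartite graphs of bounded degree, finite or infinite. Popa's conjecture states that √[R:N] ∈ 𝔼 for every irreducible finite index subfactor N ⊂ R.

Put κ = √(2+√5). We use two results from graph theory.

- A finite connected bipartite graph of norm less than κ has degrees at most 4, and at most two vertices of degree greater than 2. Moreover 𝔼 does not meet the interval (2, ‖E₁₀‖), where ‖E₁₀‖² = 4.026… [BrN].
- Every c ≥ κ is the norm of an infinite tree, namely the union of the increasing sequence of caterpillars constructed by Shearer [Sh]. In particular [κ,∞) ⊂ 𝔼.

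**4.1 Lemma.** *Let X be a bimodule with a conjugate over von Neumann algebras M and N, with normal left action. Then X is a finite direct sum of bimodules X_j such that both Z(M) and Z(N) map onto (X_j,X_j).*

*Proof.* Let 𝒟 be a maximal abelian subalgebra of (X,X). It contains the images of Z(M) and Z(N), which are central.

Call a projection f ∈ 𝒟 *simple* if 𝒟f = Z(M)f. By (1.2), φ(f) ≥ ‖R‖⁻² on the support of f in Z(M). Hence a family of orthogonal projections of 𝒟 with the same nonzero support has at most L = ‖R‖²‖R̄‖² members.

A projection that is not simple dominates two orthogonal projections with the same nonzero support. If this splitting could be repeated indefinitely, cutting down by the common support at each step would violate the bound L. So every nonzero projection dominates a nonzero simple one.

By maximality, every projection then dominates a simple one with the same support. Removing such projections successively from 1 ends after at most L steps.

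Do the same for Z(N), and let (f_j) be a common refinement of the two partitions. The maximal abelian subalgebra 𝒟f_j of f_j(X,X)f_j is central, so it is the whole algebra. Take X_j = f_jX. ∎

The following reduction to type II₁ is well known.

**4.2 Lemma.** *If an irreducible inclusion of injective factors with separable predual has finite index λ, then R has an irreducible subfactor of index λ.*

*Proof.* After tensoring with the Araki–Woods factor of type III₁, we may assume that both factors Q ⊂ P have type III₁. Form their continuous cores using a faithful normal state that is invariant under the expectation. We obtain an inclusion Q̃ ⊂ P̃ of injective II_∞ factors, with a trace preserving expectation of index λ.

The algebra Q̃′∩P̃ is finite dimensional. Its fixed points under the dual action lie in Q′∩P = ℂ. A continuous one-parameter automorphism group of a finite dimensional C\*-algebra fixes a maximal abelian subalgebra, so Q̃′∩P̃ = ℂ.

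Cut down by a nonzero finite projection of Q̃. Both resulting factors are isomorphic to R by Connes' theorem [C]. ∎

**4.3 Theorem.** *Let X be a finite index bimodule over unital separable nuclear C\*-algebras A and B. If wdim X ∉ 𝔼, then R has an irreducible subfactor of index λ ≤ (wdim X)² with √λ ∉ 𝔼.*

*If A and B are of type I, then wdim X ∈ 𝔼.*

*Proof.* The algebras M = A\*\* and N = B\*\* are injective. Let Ω₀ and Ω₁ be the spectra of their centres.

*The weighted graph.* Decompose X\*\* = ⊕X_j as in Lemma 4.1, and write (X_j,X_j) = C(S_j). Each S_j is identified with a clopen subset of Ω₀, and also with a clopen subset of Ω₁.

Choose a solution (R_j,R̄_j) for X_j. By (1.2), the functions R_j\*R_j and R̄_j\*R̄_j are invertible on S_j. After rescaling, both are equal to one function d ∈ C(S_j). Since every nonzero bimodule has dimension at least 1, we have d ≥ 1.

Regard the points s of ⊔S_j as the edges of a bipartite graph on Ω = Ω₀ ⊔ Ω₁, with endpoints s₀, s₁ and weight d(s). Its degrees are bounded. Its weighted adjacency matrix Γ acts on both ℓ²(Ω) and C(Ω). Let c be its norm on ℓ²(Ω).

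Use the direct sum of the chosen solutions. For k ∈ (X\*\*,X\*\*) and s ∈ S_j, let k(s) be the value at s of the compression of k to X_j. Then

$$\varphi(k)(\omega)=\sum_{s_0=\omega}d(s)k(s),\qquad\psi(k)(\omega)=\sum_{s_1=\omega}d(s)k(s).$$

For positive invertible k we have k(s)·k⁻¹(s) ≥ 1. The Cauchy–Schwarz inequality and (1.1) now give c ≤ wdim X.

*Equality below κ.* Suppose wdim X ∉ 𝔼. Then wdim X < κ, so the underlying unweighted graph also has norm less than κ. By the first graph-theoretic fact above, a ball of radius n in it has at most 6n+1 vertices. Therefore

$$\|\Gamma^n1\|_\infty\le c^n\sqrt{6n+1}.$$

For c′ > c, the series f = Σ_{n≥0} c′⁻ⁿΓⁿ1 converges in C(Ω). Its sum satisfies f ≥ 1 and Γf ≤ c′f. The diagonal element k(s) = f(s₁)/f(s₀) has φ(k) ≤ c′ and ψ(k⁻¹) ≤ c′. Thus wdim X = c.

*Some weight lies outside 𝔼.* Consider a finite weighted bipartite graph whose weights are the norms of symmetric matrices G_s with nonnegative integer entries. Replace the weight of the edge s by the matrix 1⊗⋯⊗G_s⊗⋯⊗1.

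The resulting integer matrix has norm at most that of the weighted graph. Restricting to the tensor product of the Perron–Frobenius vectors of the G_s shows that the norms are equal.

By continuity and exhaustion, a weighted graph with all weights in 𝔼 has its norm in 𝔼. Since c ∉ 𝔼 and 𝔼 is closed, d takes values outside 𝔼 on a nonempty clopen subset of some S_j.

*The subfactor.* Let X′ be the corresponding summand of X_j. As A and B are separable, we may shrink it so that the central summands of M and N acting faithfully on X′ have separable predual.

Let Q be this summand of M, and let P be the algebra of right N-module endomorphisms of X′. Both algebras are injective, and

$$Q'\cap P=Z(Q)=Z(P).$$

The map t ↦ d⁻¹R̄\*(t⊗1)R̄ is a normal conditional expectation of P onto Q. If (u_i) and (v_l) are finite right and left bases of X′, the elements d^{1/2}θ_{u_i,v_l} form a quasi-basis for it. Its index is d².

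Disintegrate over the common centre. Almost every fibre is an irreducible inclusion of injective factors whose index λ satisfies √λ ∉ 𝔼 and √λ ≤ c. Lemma 4.2 proves the first assertion.

If A and B are of type I, the fibres are irreducible inclusions of type I factors. These have index 1, and 1 ∈ 𝔼. So the assumption wdim X ∉ 𝔼 is impossible. ∎

## 5. Examples

### Temperley–Lieb inclusions of O₂

Let δ ≥ 2. The Temperley–Lieb category TL(δ) is generated by an object x and an arrow R ∈ (ι, x⊗x), subject to

$$R^*R=\delta,\qquad (R^*\otimes1)(1\otimes R)=1 .$$

Its fusion graph is A_∞, so r(x) = 2.

For a finite index inclusion A ⊂ B, the *restriction graph* has as vertices the classes of irreducible representations of A and of B. Its edges record the multiplicities of restriction from B to A. This graph and the weak dimension of the A–B bimodule B are isomorphism invariants of the inclusion.

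Call a unital inclusion O₂ ⊂ O₂ a *TL inclusion of index δ²* if it is isomorphic to its tensor product with O₂, and it has the form ρ(O₂) ⊂ O₂, where ρ is the generator of an outer action of TL(δ). Such an inclusion is irreducible, has Watatani index δ², and has the Temperley–Lieb algebras as its higher relative commutants.

**5.1 Theorem.** *Let 𝒢 be a countable family of connected bipartite graphs of norm greater than 2, each having a strictly positive eigenfunction with eigenvalue δ. There is a TL inclusion of index δ² such that:*

1. *the components of norm greater than 2 of its restriction graph are, up to isomorphism, exactly the members of 𝒢;*
2. *its weak dimension is the supremum of 2 and the norms of the members of 𝒢.*

*Proof.* Let W be the vertex set of the disjoint union of the graphs, and let μ be the eigenfunction. Let (Y_x)_{vw} have an orthonormal basis (ε_a^{vw}) indexed by the edges a joining v to w. Put

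$$R(p_v)=\sum_w\sum_a\Big(\frac{\mu(w)}{\mu(v)}\Big)^{1/2}\varepsilon_a^{vw}\otimes\varepsilon_a^{wv}.$$

Then R\*R = δ and (R\*⊗1)(1⊗R) = 1. This defines the usual action Y of TL(δ) on c₀(W), as in [DY]. Its orbits have the members of 𝒢 as their graphs, and they are all exceptional.

Apply Theorem 3.3. Every nonzero finitely generated projective Hilbert O₂-module is isomorphic to O₂, so Z_x is given by a unital endomorphism ρ. The restriction graph of ρ(O₂) ⊂ O₂ is the bipartite double of the graph with matrix M_x.

Tempered orbits contribute components of norm at most 2. An exceptional orbit contributes the double of a connected bipartite graph in 𝒢, which consists of two copies of that graph. Every member of 𝒢 occurs. Finally, (2) is Theorem 3.3(3). ∎

**5.2 Corollary.**

1. *Let λ > 2+√5. For every c ∈ [κ, √λ] there is a TL inclusion of index λ and weak dimension c. In particular there is a continuum of non-isomorphic TL inclusions of index λ.*
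2. *Let E_∞ be the tree with one branch point and arms of lengths 1, 2 and ∞. There are non-isomorphic TL inclusions at every index λ ≥ ‖E_∞‖² = 4.079….*
3. *Let n ≥ 3. To each connected n-regular bipartite graph one can assign a TL inclusion of index n², so that two inclusions are isomorphic if and only if the graphs are.*
4. *Let 4 < λ < ‖E₁₀‖². If a TL inclusion of index λ has weak dimension greater than 2, then R has an irreducible subfactor with index in (4,λ], and Popa's conjecture is false.*

*Proof.* Every infinite connected graph Γ with ‖Γ‖ ≤ δ has a strictly positive eigenfunction with eigenvalue δ. Indeed, choose numbers c_j > δ tending to δ and vertices o_j tending to infinity. Let f_j be the image under (c_j − Γ)⁻¹ of the characteristic function of o_j, normalized at a fixed vertex. Then Γf_j ≤ c_j f_j, with equality away from o_j. The ratios of the values at adjacent vertices are uniformly bounded, so a subsequence converges pointwise to the required function.

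For (1), apply Theorem 5.1 to an infinite tree of norm c. For (2), compare 𝒢 = {E_∞} with the empty family.

For (3), take the constant eigenfunction. Isomorphic graphs give isomorphic data in Sections 2 and 3, hence isomorphic inclusions. Theorem 5.1(1) recovers the graph from the inclusion.

For (4), the weak dimension lies in (2, √λ], hence outside 𝔼. Theorem 4.3 gives an irreducible subfactor of R whose index is at most λ and is not the square of a member of 𝔼. By Jones' theorem [J], this index exceeds 4. ∎

### Groups and quantum groups

**5.3 Example.** Let 𝒞 be the category of finite dimensional Hilbert spaces graded by a countable group G. The orbit G/K is exceptional exactly when the subgroup K is non-amenable. Indeed, for amenable K the quasi-regular representation is weakly contained in the regular one. For non-amenable K one applies Kesten's criterion to a finite subset of K.

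Theorem 3.3 thus gives, for any countable family of non-amenable subgroups, an outer O₂-absorbing cocycle action of G on O₂. The non-amenable stabilizers of its irreducible representations are exactly the conjugates of the given subgroups.

**5.4 Example.** Let 𝒞 be the representation category of a compact matrix quantum group G. The forgetful functor is an action on ℂ. By the Kesten criterion for quantum groups [B], its single orbit is exceptional exactly when G is not coamenable.

In that case, applying Theorem 3.3 to this action and to W = ∅ gives two outer O₂-absorbing actions of 𝒞 on O₂ that are not Morita equivalent.
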